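\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\pmd}{mod}
\DeclareMathOperator{\cont}{cont}

\title[CLP without symmetry]{The Combinatorial Loewner Property and super-multiplicativity for carpets without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Combinatorial Loewner property of Bourdon--Kleiner, together with super-multiplicativity of the discrete moduli, for self-similar square carpets with no symmetry of any kind. The removed squares may form an arbitrary pattern, provided that they can be covered by squares of total side length at most $1/3$. The result fails for every constant larger than $1/2$, and we compute the conformal dimension of the counterexamples exactly. The main new tool is a Russo--Seymour--Welsh type inequality for discrete modulus in which self-similarity takes the place of reflections.
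\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
The \emph{Combinatorial Loewner property} (CLP) of Bourdon--Kleiner \cite{BK} says that, at a critical exponent, the discrete modulus of the curves joining two continua is governed by their relative distance. On self-similar spaces the difficulty lies in the lower bounds. These are closely tied to the \emph{super-multiplicativity inequality}, which says that no more than a constant factor is lost when curve families from two scales are combined.

On square carpets such lower bounds have been obtained by reflecting. Barlow--Bass reflected Brownian paths and flows \cite{BB1,BB2}, and Bourdon--Kleiner folded curves \cite{BK}; see also Kwapisz \cite{Kw}. Anttila and Eriksson-Bique \cite{AEB} developed a general flow method which gives both properties for a large class of symmetric spaces. Building on it, Murugan \cite{Mu} recently proved Poincar\'e inequalities on all generalized Sierpi\'nski carpets, which are symmetric by definition. Kigami's square-based examples \cite{Ki} may lack global symmetries, but their cells are still glued by reflections.

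None of these arguments applies to the carpet obtained by removing the square in position $(1,2)$ from a $6\times6$ grid. The obstacle is a real one. Without symmetry, horizontal and vertical curves could scale at different exponential rates, and we shall see that sometimes they do. The goal of this paper is to show that, in the plane, symmetry can be replaced altogether by a bound on the size of the holes.

\subsection{Basic framework}
Fix an integer $L\ge4$ and a proper subset $S$ of $\{0,\dots,L-1\}^2$. We assume the usual axioms for generalized Sierpi\'nski carpets, with symmetry left out.
\begin{enumerate}
\item[(C1)] $S$ contains every pair with a coordinate equal to $0$ or $L-1$.
\item[(C2)] $S$ is connected in the nearest neighbour graph of $\Z^2$.
\item[(C3)] No $2\times2$ block meets $S$ in exactly two diagonally opposite points.
\end{enumerate}
The \emph{carpet} $K$ is the attractor of the maps $x\mapsto(x+i)/L$, $i\in S$. We denote its Ahlfors regular conformal dimension by $Q$. The \emph{content} of its holes is
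\[
\cont(K):=\min\frac{s_1+\dots+s_m}{L},
\]
where the minimum is over all coverings of $\{0,\dots,L-1\}^2\setminus S$ by blocks of sizes $s_1\times s_1,\dots,s_m\times s_m$. For example, $\cont(K)\le1/3$ if the removed squares form any pattern in the middle third of the unit square, or if there are at most $L/3$ of them, in any positions.

Let $G_n$ be the set of the $|S|^n$ closed squares of side $L^{-n}$ in the $n$th step of the construction. For a family $\Gamma$ of curves in $K$ and $p>1$, the \emph{discrete $p$-modulus} is
\[
\Mod_p(\Gamma,G_n):=\inf\Big\{\sum_{w\in G_n}\rho(w)^p:\ \rho\ge0,\ \sum_{w\cap\gamma\ne\emptyset}\rho(w)\ge1\text{ for all }\gamma\in\Gamma\Big\}.
\]
We write $\Mod_p(E,F,G_n)$ for the modulus of the curves joining $E$ to $F$. We write $\cM_{p,n}$ for the modulus of the curves of diameter at least $\delta_0$, where $\delta_0>0$ is small and fixed.

\subsection{Main results}

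\begin{theorem}\label{thm:super}
Let $K$ be a carpet with $\cont(K)\le1/3$, and let $p\ge Q$. There is $C\ge1$ such that for all $n,m$,
\[
C^{-1}\cM_{p,n}\cM_{p,m}\le\cM_{p,n+m}\le C\cM_{p,n}\cM_{p,m}.
\]
Moreover, the moduli of the horizontal and of the vertical crossings of $K$ are both comparable to $\cM_{p,n}$.
\end{theorem}

\begin{theorem}\label{thm:CLP}
Every carpet with $\cont(K)\le1/3$ satisfies the combinatorial $Q$-Loewner property.
\end{theorem}

Some restriction on the holes is necessary, because straight lines can carry the whole modulus.

\begin{theorem}\label{thm:lines}
Let $K$ be any carpet. Let $n_i$ be the number of points of $S$ in row $i$, let $N$ be the number of full rows, and put $\alpha:=\log L/\log N$. If $\sum_in_i^{-\alpha}\ge1$, then
\[
Q=1+\frac{\log N}{\log L}.
\]
If $\sum_in_i^{-\alpha}>1$, then $K$ does not satisfy CLP. This is the case when the removed squares form one horizontal slit of length $s\ge(L+1)/2$.
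\end{theorem}

The slit has content $s/L$, so $1/3$ cannot be replaced in Theorem \ref{thm:CLP} by any number larger than $1/2$.

\subsection{Main techniques}
We compare two quantities: the modulus $M_n$ of all large curves in the periodic carpet $K+\Z^2$, and the modulus $T_n$ of the crossings of a $2\times1$ rectangle in its worse orientation. The first is sub-multiplicative, and by planarity the second is super-multiplicative. These facts are standard; see \cite{BK}. Everything follows once $T_n$ is comparable to $M_n$.

If $T_n$ is much smaller than $M_n$, there is a random curve, which we call a \emph{wall}, that is crossed only by a negligible family of curves. This is a form of blocking duality; see \cite{ACFP}. Walls can be joined for free inside holes, and a wall shrunk by the factor $L$ can be translated to any position on the grid. We use these two operations to build a wall that closes up around the torus $\R^2/\Z^2$. The resulting inequality plays the role of the Russo--Seymour--Welsh estimates in percolation \cite{Ru,SW}.

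A closed wall forces the modulus to concentrate on straight lines. To describe this we use a variant of the generic curves of \cite{BK}. Motion along such lines is then almost free, and we exploit it to build transversal curves whose modulus grows faster than that of the lines. This is a contradiction. The principle that strong anisotropy corrects itself goes back to Barlow--Hattori--Hattori--Watanabe \cite{BHHW} for $p=2$ on the symmetric carpet; see \cite{CCQ} for recent work. Comparing the growth rates along and across a degeneration is also the idea behind Sabot's theorem on finitely ramified fractals \cite{Sa}.

\subsection*{Organization}
Section \ref{sec:pre} contains the preliminaries. Closed walls are constructed in Section \ref{sec:walls}, and $T_n$ is compared with $M_n$ in Section \ref{sec:lines}. Theorems \ref{thm:super} and \ref{thm:CLP} are proved in Section \ref{sec:CLP}. Section \ref{sec:further} contains the proof of Theorem \ref{thm:lines} and some further results.

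\section{Preliminaries}\label{sec:pre}
Distances are measured in the maximum norm. We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $K$, $p$ and other data that have been fixed, and $f\asymp g$ if also $g\lesssim f$. A subscript indicates a further dependence.

\subsection{Conformal dimension}
\begin{definition}
$K$ has the \emph{combinatorial $p$-Loewner property} if there are positive increasing functions $\phi,\psi$ on $(0,\infty)$, with $\psi(t)\to0$ as $t\to0$, such that the following hold.
\begin{enumerate}
\item[(CLP1)] If $E,F\subseteq K$ are disjoint continua and $d:=\min(\diam E,\diam F)\ge L^{-n}$, then $\Mod_p(E,F,G_n)\ge\phi(d/\dist(E,F))$.
\item[(CLP2)] If $r\ge L^{-n}$ and $A>0$, then $\Mod_p(B(x,r),K\setminus B(x,(1+A)r),G_n)\le\psi(1/A)$.
\end{enumerate}
\end{definition}

A carpet is compact, path-connected, Ahlfors regular and approximately self-similar, so the following known results apply.

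\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[(i)] \cite[Corollary 1.4]{Ca} $Q=\inf\{p:\cM_{p,n}\to0\}$.
\item[(ii)] \cite[Proposition 2.9]{BK} Suppose that for each $A>0$ there are $c,C>0$ with the following property. For any two balls of radius $r\ge L^{-n}$ at distance at most $Ar$, the curves of diameter at most $Cr$ joining them have $G_n$-discrete $p$-modulus at least $c$. Then \textup{(CLP1)} holds.
\item[(iii)] \textup{(Tyson; see \cite[Section 4.1]{MT})} If $K$ contains a biLipschitz copy of $E\times[0,1]$, where $E$ is compact and $d$-Ahlfors regular, then $Q\ge1+d$.
\item[(iv)] \cite[Lemma 4.2]{EB} If $K$ has the combinatorial $p$-Loewner property, then $p=Q$.
\end{enumerate}
\end{proposition}

\subsection{Graph approximations}
An \emph{$n$-square} is a set $L^{-n}(z+[0,1]^2)$ with $z\in\Z^2$. The \emph{holes of level one} are the removed $1$-squares of $[0,1]^2$ and their $\Z^2$-translates. The \emph{holes of level $j$} are their images under $x\mapsto L^{1-j}x$. An \emph{$n$-cell} is an $n$-square contained in no hole of level at most $n$. Thus the $n$-cells are the $\Z^2$-translates of the members of $G_n$. If $w$ is an $(n+k)$-cell, then $L^kw$ is an $n$-cell.

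A \emph{path} is a sequence of $n$-cells in which consecutive cells share a side. When we speak of its diameter, or of the values of a function on it, we identify it with the polygon through the centres. A \emph{crossing} of a rectangle is a path inside it whose first and last cells touch two given opposite sides. We use two elementary facts.
\begin{enumerate}
\item[(F1)] The $(n+1)$-cells inside an $n$-cell $w$ form a connected set and cover $\partial w$. Hence $\partial w\subseteq K+\Z^2$.
\item[(F2)] The $n$-cells containing a given point form a connected set.
\end{enumerate}
Here (F1) follows from (C1) and (C2). Fact (F2) follows from (C3) if the point is interior to an $(n-1)$-square, and otherwise from (C1) and induction.

Fix $p>1$. A \emph{density} $\rho$ is a non-negative function on $n$-cells, and $\rho(\theta)$ is its sum over the distinct cells of $\theta$. It is \emph{admissible} for a family of paths if $\rho(\theta)\ge1$ for each of them. For a $\Z^2$-periodic density let $\|\rho\|^p:=\sum_{w\in G_n}\rho(w)^p$. Let $\pmd\Theta$ be the least value of $\|\rho\|^p$ among the periodic densities admissible for $\Theta$. It is monotone and subadditive in $\Theta$.

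\begin{definition}
Let $M_n:=\pmd\{\text{paths of $n$-cells of diameter at least }1\}$. A \emph{domino} is a union of two cells sharing a side. Let $T_n$ be the smaller of the ordinary (non-periodic) moduli of the lengthwise crossings by $n$-cells of the dominoes $[0,2]\times[0,1]$ and $[0,1]\times[0,2]$.
\end{definition}

Clearly $0<T_n\le2M_n$.

\subsection{Lifting and gluing}
For a path $\theta$ of $(k+m)$-cells, let $\pi\theta$ be the path formed by the $k$-cells containing them. If $\diam\theta\ge1$, then $\diam\pi\theta\ge1$.

\begin{lemma}\label{lem:lift}
Let $\rho$ be a periodic density on $k$-cells, $k\ge1$. There is a periodic density $\rho'$ on $(k+m)$-cells with $\|\rho'\|^p\le9^p\|\rho\|^pM_m$, such that $\rho'(\theta)\ge\rho(\pi\theta)$ whenever $\diam\theta\ge1$. In particular,
\begin{equation}\label{eq:sub}
M_{k+m}\le9^pM_kM_m.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_m$ be extremal for $M_m$. For a $(k+m)$-cell $x$ in a $k$-cell $u$, put $\rho'(x):=\rho_m(L^kx)\sum_{w\cap u\ne\emptyset}\rho(w)$. The bound on $\|\rho'\|$ is immediate. For each $w\in\pi\theta$, the path $\theta$ has a subpath of diameter at least $L^{-k}$ inside the $k$-cells touching $w$. This subpath contributes at least $\rho(w)$ to the terms of $\rho'(\theta)$ that involve $w$.
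\end{proof}

\begin{lemma}\label{lem:levels}
We have $M_{n+1}\asymp M_n$. For each $R\ge1$, the paths of $n$-cells of diameter at least $R$ satisfy $\pmd\asymp_RM_n$.
\end{lemma}

\begin{proof}
We have $M_{n+1}\lesssim M_n$ by \eqref{eq:sub}. Conversely, sum an admissible density for $M_{n+1}$ over each $n$-cell. By (F1) the result is admissible for $M_n$. Finally, if $\rho$ is admissible for the paths of $n$-cells of diameter at least $L^i$, then $w\mapsto\rho(L^iw)$ is admissible for $M_{n+i}$, and its mass is $|S|^i\|\rho\|^p$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\rho$ be a density on $(k+m)$-cells. There is a density $\bar\rho$ on $k$-cells, periodic if $\rho$ is, with the following properties.
\begin{enumerate}
\item[(a)] $\bar\rho(w)^p\lesssim T_m^{-1}\sum\rho(x)^p$, where $x$ runs over the cells in $w$ and in its neighbours.
\item[(b)] For each path $\theta$ of $k$-cells there is a path of $(k+m)$-cells inside $\theta$, of $\rho$-length at most $\bar\rho(\theta)$, that joins any prescribed sides of the first and last cells of $\theta$.
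\end{enumerate}
In particular,
\begin{equation}\label{eq:super}
T_{k+m}\gtrsim T_kT_m.
\end{equation}
\end{lemma}

\begin{proof}
Choose a $\rho$-shortest horizontal and vertical crossing of each $k$-cell, and a $\rho$-shortest lengthwise crossing of each domino of $k$-cells. Let $\bar\rho(w)$ be the total length of the at most six crossings that involve $w$. Each is shortest in a family of modulus at least $T_m$, which gives (a).

A horizontal and a vertical crossing of a square share a cell. Hence the crossings chosen for the cells and dominoes along $\theta$ have connected union, which gives (b). For \eqref{eq:super}, take $\rho$ extremal for $T_{k+m}$ and note that $\bar\rho$ is admissible for the same domino.
\end{proof}

\section{Walls}\label{sec:walls}
A \emph{wall} is a random curve $\beta$ in $\R^2$ taking finitely many values. It may pass through holes. We put
\[
P_\beta(E):=\PP\big(E\cap(\beta+\Z^2)\ne\emptyset\big),\qquad c_n(\beta):=\sum_{w\in G_n}P_\beta(w)^p,
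\]
and call $c_n(\beta)$ its \emph{cost}. Let $v\in\Z^2$ be primitive. We say that $\beta$ is \emph{closed in direction $v$} if its endpoints always differ by a non-zero multiple of $v$. The goal of this section is the following estimate.

\begin{theorem}\label{thm:RSW}
If $\cont(K)\le1/3$, there is $C_0$ such that for every $n\ge2$ there is a closed wall $\beta$ with $\diam\beta\le C_0$ and $c_n(\beta)\le C_0T_n$.
\end{theorem}

\subsection{Operations on walls}
Passing to a subcurve does not increase the cost, and conditioning on an event of probability $a$ multiplies it by at most $a^{-p}$. A point of a hole of level one can be joined to the centre of that hole at no extra cost. We also have the following.

\begin{lemma}\label{lem:ops}
Let $\beta$ be a wall.
\begin{enumerate}
\item[(a)] $c_{n+1}(\beta)\lesssim c_n(\beta)$. If always $\diam\beta>L^{-n}$, then $c_n(\beta)\lesssim c_{n+1}(\beta)$.
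\item[(b)] $c_{n+1}(L^{-1}(\beta+z))\lesssim c_n(\beta)$ for every random $z\in\Z^2$.
\item[(c)] If $\beta$ never meets a hole of level one, then $c_n(L\beta)\lesssim c_{n+1}(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (a) is clear. For the second, a curve that meets an $n$-cell and has larger diameter meets its boundary, so (F1) applies.

The members of $G_{n+1}$ are the squares $L^{-1}(w+i)$ with $w\in G_n$ and $i\in S$. If $L^{-1}(\beta+z)$ meets a translate of one of them, then $\beta$ meets a translate of $w$. This gives (b). In (c), if $L\beta$ meets a translate of $w$, then $\beta$ meets a translate of $L^{-1}(w+i)$ for some $i\in S$.
\end{proof}

\begin{lemma}\label{lem:start}
For $n\ge2$ there is a wall $\beta$ with $\diam\beta=3/4$ and $c_n(\beta)\lesssim T_n$.
\end{lemma}

\begin{proof}
Suppose that $T_n$ is attained by the horizontal domino $U$ and the density $\rho$; the other case is identical. Let $d(w)$ be the least $\rho$-length of a path in $U$ from the left side to $w$. For $\tau$ uniform in $(0,1]$, put
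\[
Z:=\{w:d(w)-\rho(w)<\tau\le d(w)\}.
\]
Then $\PP(w\in Z)\le\rho(w)$, and every lengthwise crossing meets $Z$. By planar duality there is a sequence of touching $n$-squares from the bottom of $U$ to the top, each of which is in $Z$ or is not a cell. If two consecutive non-cells share only a corner, then by (F2) we may insert a third non-cell between them. The polygon through the centres has diameter at least $1-L^{-n}$, and every cell that it meets touches a cell of $Z$. A subcurve of it is the desired wall.
\end{proof}

\subsection{Closing up a wall}
Fix a covering by blocks of sides $s_i$ with $\sigma:=\sum_is_i\le L/3$, and put $\varepsilon:=1/(10L)$. In the next lemma we magnify the picture by $L$. The holes of level one then become unit squares and repeat with period $L$. They are covered by the $L\Z^2$-translates of squares $R_i$ of sides $s_i$.

\begin{lemma}\label{lem:comb}
Let $\gamma$ be a curve of diameter $LD$, where $D\ge3/4$. Then one of the following holds.
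\begin{enumerate}
\item[(A)] $\gamma$ has a subcurve of diameter $D+\varepsilon$ that meets none of these holes.
\item[(B)] For some $i$ with $s_i\le D+1$, the curve $\gamma$ meets holes lying in $2s_i$ different translates of $R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that both fail, and put $D':=D+\varepsilon$. We may assume that the projection of $\gamma$ to the first axis is $[x_0,x_0+LD]$. Let $I:=[x_0,x_0+LD-D']$. For $x\in I$, the curve $\gamma$ crosses the strip $[x,x+D']\times\R$. Since (A) fails, it meets a hole inside this strip. So $I$ is covered by intervals of lengths $s_i+D'$, one for each translate of each $R_i$ in which $\gamma$ meets a hole. The intervals belonging to the same $i$ differ by multiples of $L$.

\emph{Case 1: $D<2s_i-\frac12$ for all $i$.} Then $\sum_i(s_i+D')<3\sigma\le L$. The intervals therefore do not cover $\R/L\Z$, and so
\[
LD-D'=|I|\le\sum_i(s_i+D')\le\sigma+\sigma D'.
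\]
Since $L\ge\max(4,3\sigma)$, we have $L-1-\sigma\ge3\sigma/2$. Also $(\sigma+1)\varepsilon\le\sigma/20$. Hence $D\le7/10$, a contradiction.

\emph{Case 2: $D\ge2s_j-\frac12$ for some $j$.} In particular $D\ge3/2$. The intervals belonging to $i$ cover a part of $I$ of measure at most $m_i(s_i+D')$, where
\[
m_i:=\begin{cases}2s_i-1&\text{if }D\ge2s_i-2,\\ D+1&\text{otherwise.}\end{cases}
\]
The first bound holds because (B) fails, and the second by periodicity. Note that always $m_i\le2s_i-1$.

We claim that $m_i(s_i+D)\le3s_iD$. Write $s=s_i$. If $D\ge2s-2$, the difference of the two sides is $(s+1)D-s(2s-1)$. This is positive for $s=1$, and at least $s-2$ for $s\ge2$. If $D<2s-2$, the difference is $s(2D-1)-D^2-D$. For $D\ge2$ this is at least $D/2-1$, because $s>D/2+1$. For $D\le2$ it is at least $(D-1)(2-D)$, because $s\ge2$. The claim follows.

For $i=j$ we have the better estimate
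\[
3s_jD-D-m_j(s_j+D)=s_j(D-2s_j+1)\ge\tfrac12.
\]
Summing over $i$ gives
\[
LD-D-\varepsilon=|I|\le LD-D-\tfrac12+2\sigma\varepsilon.
\]
This contradicts the choice of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RSW}]
Let $\beta$ be a wall of constant diameter $D\ge3/4$. Apply Lemma \ref{lem:comb} to $L\beta$, and condition on an alternative that has probability at least $1/2$. In case (A) we obtain a wall of diameter $D+\varepsilon$. Its cost is $\lesssim c_n(\beta)$ by parts (a) and (c) of Lemma \ref{lem:ops}.

In case (B) write $s=s_i$, and identify unit squares with their lower left corners. The curve $L\beta$ meets holes $h_l+\lambda_l$, $1\le l\le2s$, where the holes $h_l$ lie in $R_i$ and the $\lambda_l\in L\Z^2$ are distinct. The curve $\beta$ itself has a subcurve of diameter $s-1$. After possibly exchanging the axes, it therefore meets $s$ unit squares, one in each of $s$ consecutive columns, and all within $s$ consecutive rows.

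For each $l$ choose one of these squares, $u_l$, so that the first coordinate of $h_l-u_l$ does not depend on $l$. The second coordinate takes at most $2s-1$ values. Hence
\[
h_l-u_l=h_m-u_m=:z\quad\text{for some }l\ne m,
\]
and $\beta+z$ meets both $h_l$ and $h_m$. Now go from the centre of $h_l+\lambda_l$ along $L\beta$ to the centre of $h_m+\lambda_m$. Continue along $\beta+z+\lambda_m$ to the centre of $h_l+\lambda_m$. After division by $L$, the endpoints of this curve differ by a non-zero vector of $\Z^2$. Every cell that it meets is met by $\beta$ or by $L^{-1}(\beta+z+\lambda_m)$. So its cost is $\lesssim c_n(\beta)$ by parts (a) and (b) of Lemma \ref{lem:ops}.

Start with the wall of Lemma \ref{lem:start} and iterate. After a bounded number of steps, either (B) has occurred or $D\ge L^2$. In the latter case $\beta$ meets more than $L^2$ unit squares, two of which are congruent modulo $L\Z^2$. A suitable curve $L^{-1}(\beta+z)$ then meets two different holes of level one that are congruent modulo $\Z^2$. We take the part between them and join its ends to their centres.

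In both cases we get a wall of bounded diameter and cost $\lesssim T_n$ whose endpoints differ by a non-zero integer vector. This vector takes boundedly many values, and we condition on the most likely one.
\end{proof}

\section{Straight lines}\label{sec:lines}
This section proves the main estimate of the paper.

\begin{theorem}\label{thm:main}
If $\cont(K)\le1/3$ and $p\ge Q$, then $T_n\asymp M_n$.
\end{theorem}

\subsection{Lines in the carpet}
In this subsection $K$ is any carpet. Fix a primitive vector $v=(v_1,v_2)$ with $v_1\ne0$, and put
\[
\varphi(x,y):=v_1y-v_2x,\qquad R:=(|v_2|+1)(L+|v_1|+3).
\]
Note that $\varphi(\Z^2)=\Z$. The \emph{shadow} is the image in $\R/\Z$ of the holes of level one under $\varphi$. It is a union of intervals $[i/L,(i+1)/L]$. We call the remaining digits $i$ \emph{free} and denote their number by $N_v$.

Let $E_v\subseteq\R/\Z$ be the set of $t$ for which the line $\varphi=t$ misses the interior of every hole. Let $\Theta_n(t,\varepsilon)$ be the family of paths of $n$-cells of diameter at least $R$ that lie in a strip $|\varphi-t'|<\varepsilon$ with $t'\equiv t$ modulo $1$.

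\begin{lemma}\label{lem:Ev}
\begin{enumerate}
\item[(a)] $N_v\le L^{Q-1}$.
\item[(b)] $E_v$ is covered by $\lesssim\max(N_v,2)^k$ arcs of length $L^{-k}$.
\item[(c)] If $t\notin E_v$, there is $\varepsilon>0$ such that $\Theta_n(t,\varepsilon)=\emptyset$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $N_v\ge2$. If $t$ is irrational and all its digits in base $L$ are free, then the line $\varphi=t$ misses all holes and so lies in $K+\Z^2$. These $t$ are dense in a regular Cantor set of dimension $\log N_v/\log L$. Now use Proposition \ref{prop:known}(iii).

(b) If $t\in E_v$, no point $L^{j-1}t$ lies in an interval $(i/L,(i+1)/L)$ with $i$ not free. So either the first $k$ digits of $t$ are free, or for some $j\le k$ the first $j-1$ digits are free and $t\in L^{-j}\Z$. This gives at most $N_v^k+L\sum_{j\le k}N_v^{j-1}$ arcs.

(c) For small $\varepsilon$, the interior of some hole meets both boundary lines of the strip. Its translates by $\Z v$ cut the strip into pieces of diameter less than $R$.
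\end{proof}

Let $\beta$ be a closed wall in direction $v$ with $\diam\beta\le C_0$. The translates of a value of $\beta$ by the multiples of its displacement form a curve which runs along a strip of bounded width parallel to $v$, to infinity in both directions. Hence there is an integer $C_1=C_1(C_0,v)$ such that
\begin{equation}\label{eq:block}
\text{every curve on which $\varphi$ oscillates by at least $C_1$ meets $\beta+\Z^2$.}
\end{equation}

\begin{lemma}\label{lem:upper}
Suppose that $E\subseteq\R/\Z$ is covered by $\nu$ arcs of length $L^{-k}$, where $k\ge1$, and choose a number $\varepsilon_t>0$ for each $t\notin E$. There are finitely many $t_i\notin E$ and a constant $C'$ such that, for all large $n$ and all $\beta$ as above,
\[
M_n\lesssim\nu L^{k(1-p)}M_{n-k}+\sum_i\pmd\Theta_n(t_i,\varepsilon_{t_i})+C'c_n(\beta).
\]
The implicit constant does not depend on $k$ or $E$.
\end{lemma}

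\begin{proof}
By Lemma \ref{lem:levels} it suffices to consider paths of diameter at least $R$. The set $\{t:\dist(t,E)\ge L^{-k}/2\}$ is compact. So there are finitely many $t_i\notin E$ and an integer $j$ such that each of these paths belongs to one of three classes:
\begin{enumerate}
\item[(i)] $\dist(\varphi,E)\le L^{-k}$ on the path;
\item[(ii)] the path is in some $\Theta_n(t_i,\varepsilon_{t_i})$;
\item[(iii)] $\varphi$ oscillates on the path by at least $C_1L^{-j}$.
\end{enumerate}
The projections of the paths in (i) to $k$-cells have at least $L^k$ cells each. They lie in a periodic set with $\lesssim\nu L^k$ cells per period. Apply Lemma \ref{lem:lift} to the density equal to $L^{-k}$ on this set. This gives the first term.

By \eqref{eq:block}, the density $w\mapsto P_\beta(L^jw)$ is admissible for (iii). Its mass is $|S|^jc_{n-j}(\beta)\lesssim_jc_n(\beta)$ by Lemma \ref{lem:ops}(a).
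\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $\inf_nT_n/M_n=0$. Then there is an infinite set $\mathcal N$ of integers along which $T_n/M_n\to0$ and such that
\begin{equation}\label{eq:record}
T_n/T_m\le M_n/M_m\qquad\text{for all }n\in\mathcal N\text{ and }m\le n.
\end{equation}
Let $\beta_n$ be the walls given by Theorem \ref{thm:RSW}. After shrinking $\mathcal N$, they all have the same direction $v$. After exchanging the axes if necessary, $v_1\ne0$.

\medskip\noindent\emph{Step 1: Thick lines.}
Call $t\in\R/\Z$ \emph{thick} if
\[
\limsup_{n\in\mathcal N}\frac{\pmd\Theta_n(t,\varepsilon)}{M_n}>0\qquad\text{for every }\varepsilon>0.
\]
Let $E$ be the set of thick points. By Lemma \ref{lem:Ev}(c), $E\subseteq E_v$.

Let $A\subseteq\{0,\dots,L-1\}$ be the set of full columns of $S$, and put $a:=|A|$. Then $0\in A$ and $a\ge2L/3$, so $a\ge3$. We define a number $\nu$, a point $\tau\in(0,1)$ and a set $B\subseteq\R/\Z$ according to two cases.

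\emph{Case I: $N_v<a$ or $E\subseteq\{0\}$.} Put $\nu:=a-1$, $\tau:=1/2$ and $B:=\R/\Z$.

\emph{Case II: otherwise.} Put $\nu:=N_v$ and let $\tau\in(0,1)$ be thick. Let $B$ be the union of the intervals $[(i+\tau)/L,(i+1+\tau)/L]$ for which $i$ or $i+1$ is not free.

In both cases $B$ consists of $b$ intervals $[(i+\tau)/L,(i+1+\tau)/L]$. Here $b=L$ in Case I, and $b\le2(L-N_v)$ in Case II. The complement of $B$ has distance at least $\delta:=\min(\tau,1-\tau)/L$ from the shadow.

By Lemma \ref{lem:Ev}(b), $E$ is covered by $\lesssim\nu^k$ arcs of length $L^{-k}$. For each $t\notin E$ choose $\varepsilon_t$ with $\pmd\Theta_n(t,\varepsilon_t)=o(M_n)$ along $\mathcal N$. Since also $c_n(\beta_n)=o(M_n)$, Lemma \ref{lem:upper} gives, for each $k\ge1$,
\begin{equation}\label{eq:Mgrowth}
M_n\lesssim\nu^kL^{k(1-p)}M_{n-k}\qquad\text{for all large }n\in\mathcal N.
\end{equation}
Here and below, implicit constants without a subscript do not depend on $k$. Fix an integer $h$ with $(1+|v_1|+|v_2|)L^{-h}<\delta$. Now fix $k$, and put $\varepsilon:=L^{-k-h}$.

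\medskip\noindent\emph{Step 2: A random staircase.}
For $1\le j\le k$ let $\xi_j$ be uniform on $\{0,\dots,L-1\}$ and $\eta_j$ uniform on $A$, all independent. For $t\in\R$ define
\[
X_j(t):=\begin{cases}\eta_j&\text{if }L^{j-1}t\in B,\\ \xi_j&\text{otherwise,}\end{cases}
\qquad X(t):=\sum_{j=1}^kX_j(t)L^{-j}.
\]
Cut $[0,C_1]$ at the points of $L^{-k}\Z$ and of $L^{-j}\tau+L^{-k}\Z$ for $1\le j\le k$. This gives open intervals $J$, which fall into at most $k+1$ classes modulo $L^{-k}$. On each $J$ the functions $\mathbf 1_B(L^{j-1}t)$ are constant, and hence so is $X$.

For a possible value $x$ of $X(J)$, the \emph{stack} $\Sigma(J,x)$ consists of the $(k+h)$-squares in the column $[x,x+\varepsilon]\times\R$ that meet the strip $\dist(\varphi,J)\le\varepsilon$. These squares are cells. Indeed, consider the holes of level $j\le k+h$. If $j>k$ or $L^{j-1}J\subseteq B$, then the $j$th digit of the column belongs to $A$. Otherwise, by the choice of $h$, the values of $L^{j-1}\varphi$ on the stack are at distance less than $\delta$ from the complement of $B$, so they avoid the shadow.

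Apply Lemma \ref{lem:glue} to the density $w\mapsto P_{\beta_n}(w)$ on $n$-cells. We obtain a periodic density $\bar\rho$ on $(k+h)$-cells with
\begin{equation}\label{eq:rhobar}
\|\bar\rho\|^p\lesssim T_n/T_{n-k-h}.
\end{equation}
Merge the stacks $\Sigma(J,X(J))$ of consecutive intervals on which $X$ has the same value. By Lemma \ref{lem:glue}(b), each merged stack has a vertical crossing whose cells meet $\beta_n+\Z^2$ with probability at most the $\bar\rho$-length of that stack.

\medskip\noindent\emph{Step 3: Joining the stacks.}
In Case I the function $X$ is constant and there is nothing to join. In Case II we join consecutive stacks along thick lines. For an $n$-cell $w$ put
\[
\rho^*(w):=\sum_{j=1}^k\max_zP_{\beta_n}\big(L^{-j}(w+z)\big),
\]
where $z\in\Z^2$ ranges over the vectors for which this square is an $(n+j)$-cell. By Lemma \ref{lem:ops}(a), $\|\rho^*\|^p\lesssim_kT_n=o(M_n)$. Since $\tau$ is thick, along an infinite subset of $\mathcal N$ there are paths $\theta_n\in\Theta_n(\tau,\varepsilon)$ with $\rho^*(\theta_n)\to0$.

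Let $t$ be the common endpoint of two intervals $J,J'$ with $X(J)\ne X(J')$. Let $j$ be the least index for which $\mathbf 1_B(L^{j-1}\,\cdot\,)$ changes at $t$. Then $L^{j-1}t\in\partial B$, so $L^jt\equiv\tau$ modulo $1$. The first $j-1$ digits of $X(J)$ and $X(J')$ agree, so both stacks lie in one column $I\times\R$ of $(j-1)$-squares.

By the choice of $R$, the projection of $\theta_n$ to the first axis has length greater than $L+|v_1|$. Hence some translate $\theta_n+z$ lies in the strip $|\varphi-L^jt|<\varepsilon$ and crosses $L^jI\times\R$. So $L^{-j}(\theta_n+z)$ contains a crossing $\theta'$ of $I\times\R$ on which $|\varphi-t|<L^{-j}\varepsilon$.

The squares of $\theta'$ are cells. They lie in no hole of level greater than $j$, because $\theta_n$ consists of cells. Let $i\le j$. If $i<j$ and $L^{i-1}J\subseteq B$, then the $i$th digit of $I$ belongs to $A$. Otherwise $L^{i-1}t$ lies in the closure of the complement of $B$, so $L^{i-1}\varphi$ avoids the shadow on $\theta'$.

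The cells of $\theta'$ therefore meet $\beta_n+\Z^2$ with probability at most $\rho^*(\theta_n)$. Both stacks extend past the strip $|\varphi-t|\le\varepsilon$ on either side. So for large $n$ the cells of $\theta'$ meet both vertical crossings.

The cells of all these vertical and joining paths have a connected union, on which $\varphi$ oscillates by at least $C_1$. By \eqref{eq:block} this union always meets $\beta_n+\Z^2$. The number of joining paths is bounded in terms of $k$. Hence, in both cases, there are infinitely many $n\in\mathcal N$ such that
\begin{equation}\label{eq:half}
\sum_J\bar\rho\big(\Sigma(J,X(J))\big)\ge\tfrac12\qquad\text{for all values of the $\xi_j$ and $\eta_j$.}
\end{equation}

\medskip\noindent\emph{Step 4: Averaging.}
Put $\alpha:=1/(p-1)$, so that $1+\alpha$ is the dual exponent of $p$. Taking expectations in \eqref{eq:half} and using H\"older's inequality, we get
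\[
2^{-p}\le\Big(\sum_{J,x}\PP(X(J)=x)^{1+\alpha}\Big)^{p-1}\sum_{J,x}\bar\rho(\Sigma(J,x))^p.
\]
Each stack has boundedly many cells, and modulo $\Z^2$ each cell lies in $\lesssim k+1$ stacks. So the last sum is $\lesssim(k+1)\|\bar\rho\|^p$.

Let $f:=a^{-\alpha}$ on $B$ and $f:=L^{-\alpha}$ off $B$. For $t\in J$,
\[
\sum_x\PP(X(J)=x)^{1+\alpha}=\prod_{j=1}^kf(L^{j-1}t).
\]
Whenever $Lu\not\equiv\tau$ modulo $1$, we have
\[
\sum_{i=0}^{L-1}f(u+i/L)=(L-b)L^{-\alpha}+ba^{-\alpha}=:\Lambda.
\]
Sum the product over one class of intervals modulo $L^{-k}$, one digit at a time, starting with the first. The result is $C_1\Lambda^k$. Together with \eqref{eq:rhobar}, this shows that
\[
T_n/T_{n-k-h}\gtrsim(k+1)^{-p}\Lambda^{k(1-p)}
\]
for infinitely many $n\in\mathcal N$. On the other hand, \eqref{eq:record}, \eqref{eq:Mgrowth} and Lemma \ref{lem:levels} give
\[
T_n/T_{n-k-h}\lesssim\nu^kL^{k(1-p)}
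\]
for all large $n\in\mathcal N$. Since $k$ is arbitrary, we conclude that
\begin{equation}\label{eq:final}
\Lambda/L\ge\nu^{-\alpha}.
\end{equation}

\medskip\noindent\emph{Step 5: The contradiction.}
In Case I, \eqref{eq:final} reads $a^{-\alpha}\ge(a-1)^{-\alpha}$, which is false. In Case II put $\omega:=1-N_v/L\in(0,1/3]$. Since $b\le2\omega L$ and $a\ge2L/3$, inequality \eqref{eq:final} implies
\[
1+2\omega\big((3/2)^\alpha-1\big)\ge(1-\omega)^{-\alpha}>1+\alpha\omega+\tfrac12\alpha(\alpha+1)\omega^2.
\]
That is,
\begin{equation}\label{eq:numeric}
2\big((3/2)^\alpha-1\big)>\alpha+\tfrac12\alpha(\alpha+1)\omega.
\end{equation}
For $\alpha\le1$ the left side is at most $\alpha$ by convexity, so \eqref{eq:numeric} is false.

Let $\alpha>1$. We have $-\log(1-\omega)\le\omega\log4\le\omega\log L$. So Lemma \ref{lem:Ev}(a) and $p\ge Q$ give
\[
1/\alpha\ge\log N_v/\log L\ge1-\omega.
\]
Thus $\alpha\le1+3\omega/2\le3/2$. By convexity on $[1,3/2]$, the left side of \eqref{eq:numeric} is at most $1+\frac32(\alpha-1)\le\alpha+\frac34\omega$. The right side is at least $\alpha+\omega$. This contradiction completes the proof. \qed

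\section{Combinatorial Loewner property}\label{sec:CLP}

\subsection{Super-multiplicativity}
We first pass from paths to curves. By (F2), the members of $G_n$ that meet a curve in $K$ form a connected set. Conversely, by (F1), a path $\theta$ in $G_n$ can be followed by a curve in $K$ that runs along the boundaries of its cells. This curve meets only cells that touch $\theta$. So if $\rho$ is admissible for such curves, then $w\mapsto\sum_{u\cap w\ne\emptyset}\rho(u)$ is admissible for the corresponding paths and has comparable mass.

Given $r>0$, let $k=k(r)\ge0$ be the least integer with $L^{-k}\le r/4$. For every carpet,
\begin{equation}\label{eq:annulus}
\Mod_p(B(x,r),K\setminus B(x,2r),G_n)\lesssim M_{\max(n-k,0)}.
\end{equation}
Indeed, if $n\ge k$, use $w\mapsto\rho(L^kw)$ on the cells meeting the closure of $B(x,2r)$, where $\rho$ is extremal for $M_{n-k}$. If $n<k$, only boundedly many cells meet this ball. Covering $K$ by balls of radius $\delta_0/4$, we deduce that
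\begin{equation}\label{eq:compare}
\cM_{p,n}\lesssim M_n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:super}]
The horizontal and the vertical crossings of $K$ each have modulus $\gtrsim T_n$, and they are curves of diameter at least $\delta_0$. By \eqref{eq:compare} and Theorem \ref{thm:main}, these two moduli and $\cM_{p,n}$ are all comparable to $T_n\asymp M_n$. The inequalities now follow from \eqref{eq:sub} and \eqref{eq:super}.
\end{proof}

\subsection{Combinatorial Loewner property}
For every $p>1$ the limit $\cM_p:=\lim_nM_n^{1/n}$ exists by \eqref{eq:sub}. For $p\ge Q$, the two-sided inequalities just proved and Fekete's lemma give
\[
\cM_{p,n}\asymp T_n\asymp M_n\asymp\cM_p^n.
\]

\begin{proof}[Proof of Theorem \ref{thm:CLP}]
Note that $Q>1$ by Lemma \ref{lem:Ev}(a), since $S$ has two full rows. We first show that $\cM_Q=1$. By Proposition \ref{prop:known}(i), $\cM_p<1$ for $p>Q$. By the same result and \eqref{eq:compare}, $\cM_p\ge1$ for $1<p<Q$. H\"older's inequality gives
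\[
\cM_p\le|S|^{1-p/p'}\cM_{p'}^{p/p'}\qquad\text{for }p<p'.
\]
Take $p=Q$ and let $p'\downarrow Q$; then take $p'=Q$ and let $p\uparrow Q$. This gives $\cM_Q=1$. From now on $p=Q$, so that $T_n\asymp M_n\asymp1$.

We verify the hypothesis of Proposition \ref{prop:known}(ii). Let $B_1,B_2$ be balls of radius $r\ge L^{-n}$ at distance at most $Ar$, and let $k=k(r)$. Choose $k$-cells $w_1,w_2\in G_k$ containing their centres, so that $K\cap w_i\subseteq B_i$. A number of generations earlier that depends only on $A$, the cells containing $w_1$ and $w_2$ touch or coincide. By (F1) and (F2), $w_1$ and $w_2$ are thus joined in $G_k$ by a path $\theta$ with $\lesssim_A1$ cells.

If $n\ge k$, Lemma \ref{lem:glue} shows that the paths of $n$-cells joining $w_1$ to $w_2$ inside $\theta$ have modulus $\gtrsim_AT_{n-k}\asymp1$. The corresponding curves have diameter $\lesssim_Ar$. If $n<k$, a single curve along $\theta$ meets $\lesssim_A1$ cells of $G_n$, and this gives the same bound. Hence (CLP1) holds.

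For (CLP2), note that the left side of \eqref{eq:annulus} is bounded, uniformly in $x$, $r$ and $n$. If $A$ is bounded above, cover $B(x,r)$ by $\lesssim\max(1,A^{-2})$ balls of radius $Ar/4$ centred in it. By subadditivity, the modulus in (CLP2) is $\lesssim\max(1,A^{-2})$.

If $A$ is large, consider the $m\asymp\log A$ annuli $B(x,2\cdot8^ir)\setminus B(x,8^ir)$ inside $B(x,(1+A)r)$. Each has an admissible density of bounded mass supported on the cells that meet its closure. These supports are disjoint because $L^{-n}\le r$. The average of the $m$ densities is admissible and has mass $\lesssim m^{1-Q}$, which tends to $0$ as $A\to\infty$. This proves (CLP2).
\end{proof}

\section{Some further results}\label{sec:further}

We first show how long holes destroy the conclusion.

\begin{proof}[Proof of Theorem \ref{thm:lines}]
Take $v=(1,0)$, so that $N_v=N\ge2$. Put
\[
p_0:=1+1/\alpha,\qquad Z:=\sum_in_i^{-\alpha}\ge1,\qquad\pi_i:=n_i^{-\alpha}/Z.
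\]
By Lemma \ref{lem:Ev}(a), $Q\ge p_0$. Choose a row of $n$-squares at random, with independent digits of law $(\pi_i)$, and let $\beta_n$ be the horizontal unit segment through its middle. This is a closed wall, and
\[
c_n(\beta_n)=\mu(p)^n,\qquad\text{where }\mu(p):=\sum_in_i\pi_i^p.
\]
We have $\mu(p_0)=Z^{1-p_0}\le1$.

Let $p>p_0$. Then $\mu(p)<1$ and $NL^{1-p}<1$. Apply Lemma \ref{lem:upper} with $E=E_v$, using parts (b) and (c) of Lemma \ref{lem:Ev}. For a large fixed $k$ and all large $n$, we get
\[
M_n\le\tfrac12M_{n-k}+C\mu(p)^n.
\]
Hence $M_n\to0$. By \eqref{eq:compare} and Proposition \ref{prop:known}(i), $Q\le p$. Thus $Q=p_0$.

Every curve from the bottom of $K$ to the top meets $\beta_n$. So the $Q$-modulus of these curves is at most $Z^{(1-Q)n}$. If $Z>1$ this violates (CLP1), and by Proposition \ref{prop:known}(iv) no other exponent is possible.

For the slit we have $N=L-1$, $\alpha>1$ and $(L-1)^{-\alpha}=1/L$. Since $L-s\le(L-1)/2$,
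\[
Z=(1-1/L)^{1+\alpha}+(L-s)^{-\alpha}\ge1+\frac{2^\alpha-1-\alpha}{L}>1.\qedhere
\]
\end{proof}

For instance, removing a $3\times1$ slit from the $5\times5$ grid gives a carpet of conformal dimension exactly $1+\log4/\log5$.

Next we discuss exponents below $Q$. The assumption $p\ge Q$ entered Theorem \ref{thm:main} only in Step 5. There we may use $a\ge(1-\cont(K))L$ in place of $a\ge2L/3$. The contradiction then follows whenever
\[
\cont(K)\le1/3\quad\text{and}\quad(1-\cont(K))^{-\alpha}\le1+\alpha/2,\qquad\alpha=1/(p-1).
\]
So for each $p>1$, Theorem \ref{thm:super} holds for all carpets of sufficiently small content.

The estimates also give Sobolev spaces. Let $\cont(K)\le1/3$ and $p>Q$. By Lemma \ref{lem:glue} and Theorem \ref{thm:main}, any two descendants of a cell in the $k$th generation are joined inside that cell, $m$ levels further down, by paths of modulus $\gtrsim_kM_m$. Together with \eqref{eq:annulus}, this is the knight move condition, which implies $p$-conductive homogeneity by \cite[Theorem 3.33]{Ki}. Kigami's construction of $p$-energies \cite[Theorem 3.21]{Ki} therefore applies to these carpets.

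We do not know the optimal constant in Theorem \ref{thm:CLP}, which lies between $1/3$ and $1/2$. Planarity is used both to glue crossings and to join walls, so asymmetric sponges in higher dimensions remain open.

\end{document}
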